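\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{re}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Sharp Liouville type theorems]{Sharp Liouville type theorems in exterior domains in half spaces without concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an arbitrary uniformly elliptic operator. We prove that a viscosity solution of $F(D^2u)=0$ in an exterior domain in $\R^n_+$, with quadratic boundary data and a one-sided growth bound, is asymptotic to a quadratic polynomial. If $F$ is $C^{1,1}$ at the Hessian of this polynomial, the expansion continues with $n+1$ terms and an error $O(|x|^{-2n}\log|x|)$, which is optimal for every $n\ge2$. This improves a theorem of Li and Liu. For smooth $F$ we obtain an expansion to all orders. The Kelvin transform of the decaying part is smooth for all such operators exactly when $n$ is even and $n\ge6$.
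\end{abstract}
\maketitle

\section{Introduction}

By the theorem of J\"orgens, Calabi and Pogorelov, quadratic polynomials are the only entire convex solutions of $\det D^2u=1$. Caffarelli and Li \cite{CL} found the asymptotic form of this statement in exterior domains. The remainder was later described through its Kelvin transform by Han and Wang \cite{HW}; see also \cite{HH,HM,LB}. In exterior domains in half spaces, quadratic asymptotics are due to Jia, Li and Li \cite{JLL}. An expansion of higher order in that setting, due to Liang, is reported in \cite{LLMZ}.

For a general uniformly elliptic equation $F(D^2u)=0$ outside a ball, quadratic asymptotics were studied by Li, Li and Yuan \cite{LLY} for smooth convex $F$, by Lian and Zhang \cite{LZ2} for nonsmooth convex $F$, and by Li and Liu \cite{LL2} in the plane. Some restriction is needed there, since nonquadratic solutions homogeneous of degree two exist for $n\ge5$ \cite{NTV}. On the whole half space, Lian \cite{Lian} derived Liouville theorems from pointwise boundary regularity.

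Our subject is the problem
\begin{equation}\label{eq:main}
F(D^2u)=0\ \text{ in }E_1,\qquad u=p\ \text{ on }T_1,
\end{equation}
where $p$ is a polynomial of degree at most two and
$$E_R=\R^n_+\setminus\overline{B_R},\qquad T_R=\{x_n=0,\ |x|>R\},\qquad \Sigma_R=\R^n_+\cap\partial B_R.$$
Uniform ellipticity means that
\begin{equation}\label{eq:ell}
\mathcal M^-(M-M')\le F(M)-F(M')\le\mathcal M^+(M-M')
\end{equation}
for all symmetric $M,M'$, where $\mathcal M^\pm$ are the Pucci operators with constants $\lambda,\Lambda$.

The closest earlier result is \cite[Theorem 1.1]{LL}. There Li and Liu assume that $F\in C^{1,1}$, that $F$ is concave or convex if $n\geq3$, and that $|u|\le C(1+|x|^2)$. They expand $u$ as a quadratic polynomial, two decaying terms and an error $O(|x|^{-n-\alpha})$, $\alpha<1$. We remove the concavity, weaken the other two hypotheses, and find the optimal error.

Two exponents depending only on $n,\lambda,\Lambda$ enter the statement; both are recalled in Section 2. The first, $\gamma\in(0,1)$, is the exponent of the boundary $C^{2,\gamma}$ estimate. The second, $\beta>0$, is the decay exponent of the positive singular solution $\Psi$ of $\mathcal M^+(D^2\Psi)=0$ in $\R^n_+$. We put $\ell_s(r)=\log r$ if $s$ is an integer and $\ell_s(r)=1$ otherwise.

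\begin{thm}\label{thm:main}
Let $n\ge2$, let $F$ satisfy \eqref{eq:ell}, and let $u\in C(E_1\cup T_1)$ be a viscosity solution of \eqref{eq:main}. Suppose that
\begin{equation}\label{eq:growth}
\liminf_{R\to\infty}R^{-2-\gamma}\sup_{\Sigma_R}u^-=0,
\end{equation}
or that the same holds for $u^+$.

\textup{(i)} There is a unique polynomial $P$ of degree at most two with $u-P\to0$ at infinity. It equals $p$ on $\partial\R^n_+$, its Hessian $A$ satisfies $F(A)=0$, and
$$|u-P|\le Cx_n|x|^{-1-\beta}\quad\text{in }E_2.$$

\textup{(ii)} Suppose that, for some symmetric matrix $a$ and some $\theta\in(0,1]$,
$$F(A+M)=\tr(aM)+O(|M|^{1+\theta})\quad\text{as }M\to0.$$
Set $Q=a^{-1}$ and $s_*=n-1+(n+1)\theta$. Then there are unique homogeneous polynomials $h_m$ of degree $m$, with $\tr(aD^2h_m)=0$ and $h_m=0$ on $\partial\R^n_+$, such that
\begin{equation}\label{eq:exp}
u=P+\sum_{1\le m<1+(n+1)\theta}\frac{h_m(x)}{(x^{\mathrm T}Qx)^{m+\frac{n-2}2}}+\mathcal R(x),
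\qquad |\mathcal R(x)|\le C\frac{x_n\,\ell_{s_*}(|x|)}{|x|^{s_*+1}}
\end{equation}
for large $|x|$. For $\theta=1$ the sum has $n+1$ terms and $\mathcal R=O(x_n|x|^{-2n-1}\log|x|)$.

\textup{(iii)} Suppose that $F$ is $C^\infty$ near $A$, and take $\theta=1$. Then $u\in C^\infty(\overline{E_R})$ for large $R$, and $D^k\mathcal R=O(|x|^{-2n-k}\log|x|)$ for all $k$. Choose a matrix $L$ with $L^{\mathrm T}L=Q$ and $L\R^n_+=\R^n_+$, and let $w=(u-P)\circ L^{-1}$. There are $g_{jl}\in C^\infty(\overline{\Sigma_1})$, vanishing on the equator, such that for all integers $J\ge n-1$ and all $\alpha\in(0,1)$,
\begin{equation}\label{eq:full}
w(x)=\sum_{j=n-1}^J\ \sum_{0\le l\le\frac{j+2}{n+1}-1}\frac{(\log|x|)^l}{|x|^j}\,g_{jl}\Big(\frac x{|x|}\Big)+O_\infty(|x|^{-J-\alpha}).
\end{equation}

\textup{(iv)} In the situation of \textup{(iii)}, the Kelvin transform $w^*(y)=|y|^{2-n}w(y/|y|^2)$ belongs to $C^{n+1,\alpha}(\overline{B_r^+})$ for small $r$ and all $\alpha\in(0,1)$. If $n$ is even and $n\ge6$, then $w^*\in C^\infty(\overline{B_r^+})$, so \eqref{eq:full} contains no logarithms. If in addition $F$ is real analytic near $A$, then $w^*$ is real analytic at $0$.
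\end{thm}

\begin{re}
Part \textup{(i)} requires nothing of $F$ beyond \eqref{eq:ell}, so it covers Isaacs equations. Part \textup{(ii)} restricts $F$ at a single matrix. Condition \eqref{eq:growth} holds, for instance, if $u\ge-C(1+|x|^2)$; no upper bound is assumed.
\end{re}

The rate in (i) is attained by $F=\mathcal M^+$, $u=\Psi$. The next theorem concerns the optimality of the other assertions.

\begin{thm}\label{thm:sharp}
Let $n\ge2$ and $p=0$. In each of the following cases there are a uniformly elliptic $F$ and a solution $u$ of \eqref{eq:main} with the stated properties.

\textup{(a)} Given $\varepsilon>0$: $u=O(|x|^{2+\varepsilon})$, and $u$ is not asymptotic to any polynomial of degree at most two.

\textup{(b)} $F$ is concave and $C^{1,1}$ (real analytic if $n$ is odd), $u\to0$ at infinity, and the remainder in \eqref{eq:exp} with $\theta=1$ satisfies
\begin{equation}\label{eq:lower}
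\liminf_{R\to\infty}\frac{R^{2n}}{\log R}\sup_{\Sigma_R}|\mathcal R|>0.
\end{equation}

\textup{(c)} For $n$ odd or $n\in\{2,4\}$: $F$ is concave and real analytic, $u\to0$ at infinity, and $w^*$ is not $C^{n+2}$ up to the origin.
\end{thm}

By (a), $\gamma$ cannot be replaced by a positive number independent of the ellipticity. We do not determine its best value for given $\lambda,\Lambda$.

The proof in \cite{LL} differentiates the equation, which calls for interior $C^2$ estimates. We instead show that every exterior solution, whatever its growth, lies within $O(\Psi)$ of a solution in the whole half space. The boundary estimate of Silvestre and Sirakov \cite{SS}, which needs no concavity, then identifies that solution. For (ii) no bound on $D^2u$ is available, so we compare $u$ with smooth approximate solutions on dyadic annuli and improve the decay in finitely many steps.

Section 2 proves Theorem \ref{thm:main}(i), and Section 3 proves (ii)--(iv). Theorem \ref{thm:sharp} is proved in Section 4. Section 5 treats special Lagrangian equations of arbitrary phase and Hessian equations.

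We use the following conventions.
\begin{itemize}
\item $B_r^+=B_r\cap\R^n_+$, $u^\pm=\max(\pm u,0)$ and $|M|^2=\sum M_{ij}^2$.
\item $g=O_\infty(|x|^{-s})$ means that $D^kg=O(|x|^{-s-k})$ at infinity for every $k\ge0$.
\item For a constant $f\ge0$, $S(f)$ is the class of continuous $z$ with $\mathcal M^-(D^2z)\le f$ and $\mathcal M^+(D^2z)\ge-f$ in the viscosity sense.
\item In Section 2, $C$ depends only on $n,\lambda,\Lambda$. Elsewhere it may also depend on $F$ and $u$.
\end{itemize}

\section{Liouville type theorems without concavity}

We rely on four known facts.

\smallskip
\noindent\textbf{(F1)} (\cite[Chapters 3--5]{CC}, \cite{CIL}.) The comparison principle holds for $F(D^2v)=0$. The Dirichlet problem with continuous data is uniquely solvable in bounded domains satisfying an exterior sphere condition. The difference of two solutions lies in $S(0)$. If $z\in S(f)\cap C(\overline\Omega)$, then $\sup_\Omega|z|\le\sup_{\partial\Omega}|z|+C(\operatorname{diam}\Omega)^2f$.

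\smallskip
\noindent\textbf{(F2)} (\cite[Section 2]{SS}.) Let $z\in S(f)$ in $B_1^+$ vanish continuously on $\{x_n=0\}$. For some $\tau=\tau(n,\lambda,\Lambda)\in(0,1)$,
$$\|z\|_{C^\tau(B_{1/2}^+)}+\sup_{B_{1/2}^+}\frac{|z|}{x_n}\le C\big(\|z\|_{L^\infty(B_1^+)}+f\big).$$
The H\"older estimate also holds in interior balls. If $f=0$ and $z\ge0$, then $\sup_{B_{1/2}^+}z/x_n\le C\inf_{B_{1/2}^+}z/x_n$.

\smallskip
\noindent\textbf{(F3)} (\cite[Lemma 4.1]{SS}; see also \cite[Lemma 2.2]{LZ1}.) There is $\gamma=\gamma(n,\lambda,\Lambda)\in(0,1)$ with the following property. Let $F(0)=0$, let $F(D^2v)=0$ in $B_1^+$, and let $v=0$ on $\{x_n=0\}$. Then there is a polynomial $P$ of degree at most two, vanishing on $\{x_n=0\}$ and with coefficients bounded by $C\|v\|_{L^\infty}$, such that
$$F(D^2P)=0,\qquad |v-P|\le C\|v\|_{L^\infty}|x|^{2+\gamma}\ \text{ in }B_1^+.$$

\smallskip
\noindent\textbf{(F4)} (\cite[Theorem 1]{ASS}.) Let $F$ be uniformly elliptic and positively homogeneous of degree one. In the cone over a proper $C^2$ subdomain of the sphere, $F(D^2v)=0$ has two positive homogeneous solutions, one of positive and one of negative degree, which vanish continuously on the boundary away from the vertex.

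\smallskip
Let $\Psi$ be the solution of negative degree $-\beta$ given by (F4) for $\mathcal M^+$ and $\R^n_+$. By (F2) and homogeneity,
\begin{equation}\label{eq:Psi}
C^{-1}x_n|x|^{-1-\beta}\le\Psi(x)\le Cx_n|x|^{-1-\beta}.
\end{equation}

We begin with the whole half space. Rescaling a boundary estimate to get a Liouville theorem is the approach of \cite{Lian}, and we do not claim the case of a two-sided bound as new.

\begin{thm}\label{thm:half}
Let $F(0)=0$ and let $v\in C(\overline{\R^n_+})$ satisfy
\begin{equation}\label{eq:half}
F(D^2v)=0\ \text{ in }\R^n_+,\qquad v=0\ \text{ on }\partial\R^n_+.
\end{equation}
If $v$ satisfies \eqref{eq:growth}, then it is a polynomial of degree at most two.
\end{thm}

\begin{proof}
Let $R>2$ and $m_R=\sup_{\Sigma_R}v^-$. Solve $F(D^2h)=0$ in $B_R^+$ with $h=-v^-$ on the boundary. By comparison, $-m_R\le h\le\min(v,0)$, and (F2) gives $|h(e_n)|\le Cm_R/R$. The function $v-h$ is nonnegative, belongs to $S(0)$ and vanishes on $\{x_n=0\}$. By the last part of (F2),
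$$v\le v-h\le C\big(|v(e_n)|+m_R/R\big)x_n\quad\text{in }B_{R/2}^+.$$
Since also $v\ge-m_R$, we get $|v|\le C(R|v(e_n)|+m_R)$ in $B_{R/2}^+$.

Applying (F3) to $4R^{-2}v(Rx/2)$, we find a polynomial $P_R$ of degree at most two with
$$|v-P_R|\le C\,\frac{R|v(e_n)|+m_R}{R^{2+\gamma}}\,|x|^{2+\gamma}\quad\text{in }B_{R/2}^+.$$
Any two of these polynomials differ by $O(|x|^{2+\gamma})$ at the origin, so they all equal one polynomial $P$. Letting $R\to\infty$ along a sequence given by \eqref{eq:growth} yields $v=P$.
\end{proof}

Next we fill in the hole. Comparison with Dirichlet solutions on large domains was used for this purpose in \cite{HY,LZ2} and, for linear equations, in \cite[Theorem 2.2]{LL}. The absorption argument below works without any growth condition.

\begin{thm}\label{thm:fill}
Let $F(0)=0$ and let $u$ be any solution of \eqref{eq:main} with $p=0$. Then there are a solution $v$ of \eqref{eq:half} and a constant $K$ such that $|u-v|\le K\Psi$ in $E_2$.
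\end{thm}

\begin{proof}
Let $R>\rho>4$. Solve $F(D^2v_R)=0$ in $B_R^+$ with $v_R=u$ on $\Sigma_R$ and $v_R=0$ on $\{x_n=0\}$. By (F2) and \eqref{eq:Psi}, the number
$$K_R=\sup_{\Sigma_2}\frac{|u-v_R|}{\Psi}$$
is finite. Both $u-v_R$ and $v_R-u$ are subsolutions for $\mathcal M^+$, so comparison gives
\begin{equation}\label{eq:KR}
|u-v_R|\le K_R\Psi\quad\text{in }B_R^+\cap E_2.
\end{equation}
By the maximum principle, $\sup_{B_\rho^+}|v_R|\le\sup_{\Sigma_\rho}|u|+CK_R\rho^{-\beta}$. Using (F2) in $B_\rho^+$ to estimate $v_R/x_n$ on $\Sigma_2$, we obtain
$$K_R\le\sup_{\Sigma_2}\frac{|u|}\Psi+\frac C\rho\sup_{\Sigma_\rho}|u|+C\rho^{-1-\beta}K_R.$$
Fix $\rho$ with $C\rho^{-1-\beta}\le\frac12$. Then $K_R$ is bounded independently of $R$, so the $v_R$ are locally uniformly bounded in $\overline{\R^n_+}$. By (F2), a subsequence converges locally uniformly to a solution $v$ of \eqref{eq:half}, and \eqref{eq:KR} passes to the limit.
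\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
Replacing $u$, $p$, $F(M)$ by $-u$, $-p$, $-F(-M)$ if necessary, we assume \eqref{eq:growth}. By \eqref{eq:ell} there is $t\in\R$ such that $P_0=p(x',0)+tx_n^2$ satisfies $F(D^2P_0)=0$. Apply Theorem \ref{thm:fill} to $u-P_0$ and the operator $F(D^2P_0+\cdot)$. The resulting $v$ satisfies \eqref{eq:growth}, so by Theorem \ref{thm:half} it is a polynomial of degree at most two. In view of \eqref{eq:Psi}, $P=P_0+v$ has the required properties. It is unique because a polynomial tending to zero at infinity in $\R^n_+$ vanishes.
\end{proof}

\section{Asymptotic expansions at infinity}

Assume the hypothesis of (ii). By \eqref{eq:ell}, $\lambda I\le a\le\Lambda I$. A matrix $L$ as in (iii) is obtained by composing $Q^{1/2}$ with an orthogonal map, and $(Lx)_n$ is a positive multiple of $x_n$. We replace $F(M)$ by the uniformly elliptic operator $F(A+L^{\mathrm T}ML)$. Then $w=(u-P)\circ L^{-1}$ satisfies, for some $R_0$ and $s_0>0$,
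\begin{equation}\label{eq:w}
\begin{gathered}
F(D^2w)=0\ \text{ in }E_{R_0},\qquad w=0\ \text{ on }T_{R_0},\qquad w=O(|x|^{-s_0}),\\
F(M)=\tr M+N(M),\qquad |N(M)|\le C|M|^{1+\theta}.
\end{gathered}
\end{equation}
The last bound holds for all $M$, since $F$ is Lipschitz.

Let $\mathcal Y_m$ be the space of homogeneous harmonic polynomials of degree $m\ge1$ that are odd in $x_n$. For $h\in\mathcal Y_m$ we call $h(x)|x|^{2-n-2m}$ a \emph{multipole} of order $n-2+m$. It is harmonic, and its order is its rate of decay. The following lemma is classical.

\begin{lemma}\label{le:linear}
Let $s>0$. Suppose that $z\in C^2(\overline{E_R})$ vanishes on $T_R$, tends to $0$ at infinity, and satisfies $\Delta z=O(|x|^{-s-2})$. Then $z=W+O(|x|^{-s}\ell_s(|x|))$, where $W$ is a sum of multipoles of order less than $s$.
\end{lemma}

\begin{proof}
Let $G(x,y)$ be the Green function of $\Delta$ in $\R^n_+$, so that $|G(x,y)|\le Cx_n|x-y|^{1-n}$. Put $f=\Delta z$ and $V(x)=\int_{E_R}G(x,y)f(y)\,dy$. The region $|y|>|x|/2$ contributes $O(|x|^{-s})$.

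Let $m_0$ be the least positive integer with $n-2+m_0\ge s$. Taylor expansion in $y$ gives
$$G(x,y)=\sum_{1\le m<m_0}G_m(x,y)+O(|y|^{m_0}|x|^{2-n-m_0})\quad\text{for }|y|\le|x|/2,$$
where $G_m(\cdot,y)$ is a multipole of order $n-2+m$ and $|G_m|\le C|y|^m|x|^{2-n-m}$. For $m<m_0$ the integral $\int_{E_R}G_m(x,y)f(y)\,dy$ converges and is a multipole. Its part over $|y|>|x|/2$ is $O(|x|^{-s})$. The Taylor error contributes at most
$$C|x|^{2-n-m_0}\int_R^{|x|}r^{m_0+n-3-s}\,dr\le C|x|^{-s}\ell_s(|x|).$$
Thus $V$ has an expansion of the required form.

Finally, $z-V$ extends by odd reflection to a harmonic function outside a ball which tends to zero. It is therefore a convergent series of multipoles, and the terms with $m\ge m_0$ sum to $O(|x|^{-s})$.
\end{proof}

The next lemma takes the place of Hessian estimates.

\begin{lemma}\label{le:approx}
Assume \eqref{eq:w}, and set $\kappa=\theta\tau/12$ with $\tau$ from \textup{(F2)}. Let $W$ be a finite sum of multipoles such that $z=w-W=O(|x|^{-s})$, where $0<s\le s_*$. Put $s'=\min(s+\kappa,s_*)$. Then there is a smooth function $\tilde z$, defined for large $|x|$ and odd in $x_n$, with
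$$z-\tilde z=O(|x|^{-s'}),\qquad\Delta\tilde z=O(|x|^{-s'-2}).$$
\end{lemma}

\begin{proof}
Extend $z$ oddly in $x_n$. For large $R$ write $g_R(x)=R^{-2}g(Rx)$ for any function $g$, and set
$$\delta=R^{-s-2},\qquad\varepsilon=R^{-n-1},\qquad\text{so that}\quad\varepsilon^{1+\theta}=R^{-s_*-2}\le\delta.$$
On $\{\frac1{16}<|x|<16\}$ we have $|z_R|\le C\delta$ and $|D^2W_R|\le C\varepsilon$. Since $W_R$ is harmonic, $|F(D^2W_R)|\le C\varepsilon^{1+\theta}$. Hence, by \eqref{eq:ell},
\begin{equation}\label{eq:zS}
z_R\in S(C\varepsilon^{1+\theta})\quad\text{in }\{\tfrac1{16}<|x|<16,\ x_n>0\}.
\end{equation}
By (F2), the $C^\tau$ norm of $z_R$ on $\{\frac18\le|x|\le8\}$ is at most $C\delta$.

Let $\zeta$ be the convolution of $z_R$ with a radial mollifier of radius $\delta^{\theta/12}$. It is odd in $x_n$, and on the closure of $\mathcal A=\{\frac14<|x|<4\}$,
$$|\zeta-z_R|\le C\delta^{1+\kappa},\qquad\|\zeta\|_{C^3}\le C\delta^{1-\theta/4}.$$
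Let $H$ be harmonic in $\mathcal A$ with $H=\zeta$ on $\partial\mathcal A$. Then $H$ is odd in $x_n$, and $|D^2H|\le C\delta^{1-\theta/4}$ by the global Schauder estimate. Since $W_R+H$ is harmonic and $(1-\frac\theta4)(1+\theta)\ge1+\frac\theta2\geq1+\kappa$,
$$|F(D^2W_R+D^2H)|\le C(\varepsilon^{1+\theta}+\delta^{1+\kappa})\le CR^{-s'-2}.$$
So $z_R-H=w_R-(W_R+H)$ lies in $S(CR^{-s'-2})$ in $\mathcal A\cap\R^n_+$. It vanishes on the flat boundary and is $O(\delta^{1+\kappa})$ on the rest of the boundary. By (F1) and symmetry, $|z_R-H|\le CR^{-s'-2}$ in $\mathcal A$.

Take $R=2^k$ and scale back. We get harmonic functions $H_k$, odd in $x_n$, with
$$|z-H_k|\le C2^{-ks'}\quad\text{on }\{2^{k-2}<|x|<2^{k+2}\}.$$
Let $\chi_k(x)=\chi(2^{-k}|x|)$ be a smooth partition of unity with $\chi$ supported in $[\frac12,2]$, and put $\tilde z=\sum_k\chi_kH_k$. The first estimate is immediate. On $\{2^k\le|x|\le2^{k+1}\}$ we have $\tilde z=H_k+\chi_{k+1}(H_{k+1}-H_k)$. The second estimate now follows from the interior gradient estimate for the harmonic function $H_{k+1}-H_k$.
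\end{proof}

For higher derivatives we use Savin's small perturbation theorem.

\smallskip
\noindent\textbf{(F5)} (\cite[Theorem 1.1]{Sa}.) Let $F$ be uniformly elliptic and $C^2$ on $\{|M|\le\eta\}$, with $F(0)=0$. There are $\alpha,c,C>0$, depending only on $n$, the ellipticity, $\eta$ and the $C^2$ norm of $F$ on that set, such that every solution in $B_1$ with $\|v\|_{L^\infty}\le c$ satisfies $\|v\|_{C^{2,\alpha}(B_{1/2})}\le C\|v\|_{L^\infty}$.

\smallskip
The linear dependence on $\|v\|_{L^\infty}$ comes from applying Savin's theorem to $v/t$ and $t^{-1}F(t\,\cdot)$ with $t=\|v\|_{L^\infty}/c$. For concave $F$ the same estimate is the Evans--Krylov theorem \cite[Theorem 6.6]{CC}. We may assume $\alpha\le\gamma$. The idea of combining (F3) with (F5) is taken from \cite[Theorem 1.3]{SS}.

\begin{lemma}\label{le:reg}
Assume \eqref{eq:w} and $w=O(|x|^{1-n})$. If $F$ is concave, or $C^\infty$ near $0$, then for large $R$ the functions $R^{n-1}w(Rx)$ are bounded in $C^{2,\alpha}(\{\frac12\le|x|\le2,\ x_n\ge0\})$. If $F$ is $C^\infty$ near $0$, then $w\in C^\infty(\overline{E_R})$ for large $R$ and $w=O_\infty(|x|^{1-n})$.
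\end{lemma}

\begin{proof}
Let $v$ be a solution in $B_1^+$ which vanishes on $\{x_n=0\}$, with $\varepsilon=\|v\|_{L^\infty}$ small. At each $\bar x\in B_{1/8}\cap\{x_n=0\}$, (F3) gives a polynomial $P_{\bar x}$ with coefficients $O(\varepsilon)$ such that $F(D^2P_{\bar x})=0$ and $|v-P_{\bar x}|\le C\varepsilon|x-\bar x|^{2+\gamma}$. Comparing two such polynomials on a half ball of radius $|\bar x-\bar y|$ gives
$$|D^2P_{\bar x}-D^2P_{\bar y}|\le C\varepsilon|\bar x-\bar y|^\gamma.$$
For $x=\bar x+re_n\in B_{1/8}^+$, apply the interior estimate to $r^{-2}(v-P_{\bar x})(x+r\,\cdot)$ and the operator $F(D^2P_{\bar x}+\cdot)$. This gives
$$|D^2v(x)-D^2P_{\bar x}|+r^\alpha[D^2v]_{C^\alpha(B_{r/2}(x))}\le C\varepsilon r^\gamma.$$
Let $x,y\in B_{1/8}^+$ with $x_n\ge y_n$. If $|x-y|<x_n/2$ we use the seminorm bound, and otherwise we pass through $D^2P_{\bar x}$ and $D^2P_{\bar y}$. In both cases $|D^2v(x)-D^2v(y)|\le C\varepsilon|x-y|^\alpha$. Thus $\|v\|_{C^{2,\alpha}(B_{1/8}^+)}\le C\varepsilon$.

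If $F$ is smooth near $0$, Schauder theory now bounds all derivatives of $v$ on a smaller half ball. Since $v$ solves the linear equation with coefficients $\int_0^1DF(tD^2v)\,dt$, these bounds improve to $C_k\varepsilon$.

The lemma follows by applying these estimates and their interior versions to $R^{-2}w(Rx)$, which is $O(R^{-n-1})$ on a fixed half annulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)--(iv)}]
\textit{Step 1. The finite expansion.}
Start with $W=0$ and $s=\min(s_0,s_*)$. Apply Lemma \ref{le:approx}, and then apply Lemma \ref{le:linear} to $\tilde z$. This gives a new sum $W$ of multipoles of order less than $s_*$ with
$$w-W=O(|x|^{-s'}\ell_{s'}(|x|)).$$
If $s'<s_*$, the right side is $O(|x|^{-s-\kappa/2})$, and we repeat the argument with $s+\kappa/2$ in place of $s$. After finitely many steps $s'=s_*$.

For the final $W$, \eqref{eq:zS} and (F2) improve the bound to $Cx_n|x|^{-s_*-1}\ell_{s_*}(|x|)$. Undoing the linear change of variables gives \eqref{eq:exp}. The $h_m$ are unique because the terms have distinct homogeneities and decay more slowly than the error. This proves (ii).

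\textit{Step 2. Derivatives of the remainder.}
From now on $F$ is smooth near $0$ and $\theta=1$. By Step 1 and Lemma \ref{le:reg}, $w=O_\infty(|x|^{1-n})$. Therefore
$$\Delta(w-W)=-N(D^2w)=O_\infty(|x|^{-2n-2}).$$
Schauder estimates on half annuli give $D^k(w-W)=O(|x|^{-2n-k}\log|x|)$.

\textit{Step 3. The complete expansion.}
We use separation of variables, as in the linear theory of conical points \cite{Ko}. Write $x=r\omega$ and $t=\log r$. Call a function \emph{admissible} if it is a finite sum of terms $r^{-j}t^lg(\omega)$, where $j\ge n-1$ and $0\le l\le\frac{j+2}{n+1}-1$ are integers and $g\in C^\infty(\overline{\Sigma_1})$ vanishes on the equator. Multipoles are admissible, and admissible functions are $O_\infty(r^{1-n})$.

First, let $j\ge2n$, $0\le l\le\frac{j+2}{n+1}-2$ and $g\in C^\infty(\overline{\Sigma_1})$. We show that
\begin{equation}\label{eq:solve}
\Delta V=r^{-j-2}t^lg(\omega)
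\end{equation}
has an admissible solution. For $V=r^{-j}\phi(t,\omega)$ the equation reads
$$\phi_{tt}-(2j+2-n)\phi_t+\mathcal L_j\phi=t^lg,\qquad\mathcal L_j=\Delta_{\mathbb S^{n-1}}+j(j+2-n).$$
Split $g$ into its component in the Dirichlet kernel of $\mathcal L_j$ on $\Sigma_1$ and the orthogonal component. On the orthogonal complement $\mathcal L_j$ is invertible, so we find a polynomial solution of degree at most $l$ in $t$ by solving for its coefficients from the highest down. On the kernel there is a polynomial solution of degree at most $l+1$, because $2j+2-n\ne0$. This solves \eqref{eq:solve}.

We claim that for each integer $J\ge n-1$ there is an admissible $W_J$ with $w-W_J=O_\infty(r^{-J})$. We may take $W_{n-1}=0$. Given $W_J$, the identity $DN(0)=0$ yields
$$N(D^2w)-N(D^2W_J)=O_\infty(r^{-J-n-3}).$$
By Taylor's formula, $N(D^2W_J)$ equals, up to $O_\infty(r^{-J-4})$, a finite linear combination of products of at least two second derivatives of admissible terms. A product whose factors have indices $(j_i,l_i)$ is a sum of terms $r^{-j-2}t^lg(\omega)$ with
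$$j+2=\sum(j_i+2),\qquad l\le\sum l_i\le\frac{j+2}{n+1}-2.$$
By \eqref{eq:solve} there is an admissible $V$ with $\Delta(w-V)=O_\infty(r^{-J-4})$. Lemma \ref{le:linear} and Schauder estimates show that $w-V$ is a sum of multipoles plus $O_\infty(r^{-J-1})$. This proves the claim.

Distinct functions $r^{-j}t^l$ have distinct orders of magnitude. Hence the terms of $W_J$ with $j<J$ do not change as $J$ increases, and \eqref{eq:full} follows.

\textit{Step 4. The Kelvin transform.}
By Step 2, $w^*$ is a polynomial plus a function whose $k$-th derivatives are $O(|y|^{n+2-k}|\log|y||)$. So $w^*\in W^{n+2,q}(B_r^+)$ for all $q<\infty$, and $w^*\in C^{n+1,\alpha}(\overline{B_r^+})$.

Following the idea of \cite{HW,HM}, we compute the equation for $w^*$. With $y=x/|x|^2$ we have $w(x)=|y|^{n-2}w^*(y)$ and $\partial_{x_i}=|y|^2\partial_{y_i}-2y_i\,y\cdot D_y$. Thus
$$\partial_{x_i}\partial_{x_j}w=|y|^{n-2}Z_iZ_jw^*,\qquad Z_i=|y|^2\partial_{y_i}-2y_i\,y\cdot D_y-(n-2)y_i,$$
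and $\Delta_xw=|y|^{n+2}\Delta_yw^*$. Write $N(M)=\mathcal B(M)[M,M]$ with $\mathcal B(M)=\int_0^1(1-s)D^2N(sM)\,ds$, and put $Z^2=(Z_iZ_j)$. Then
\begin{equation}\label{eq:kelvin}
\Delta w^*+|y|^{n-6}\,\mathcal B\big(|y|^{n-2}Z^2w^*\big)\big[Z^2w^*,Z^2w^*\big]=0.
\end{equation}
Let $n\ge6$ be even. Then both powers of $|y|$ are polynomials. So \eqref{eq:kelvin} depends smoothly on $(y,w^*,Dw^*,D^2w^*)$, and analytically if $F$ is analytic. It is elliptic near $y=0$, where the second order coefficients of $Z_iZ_j$ vanish. Since $w^*\in C^3(\overline{B_r^+})$ vanishes on $\{y_n=0\}$, boundary Schauder theory shows that it is smooth up to the flat boundary.

In the analytic case we use Morrey's theorem \cite{Mo}: a smooth solution of an analytic elliptic equation, with analytic Dirichlet data on an analytic boundary portion, is analytic up to that portion.
\end{proof}

\section{Optimality of Theorem \ref{thm:main}}

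Let $\Phi=x_n|x|^{-n}$. With $x=r\omega$, we have $D^2\Phi=nr^{-n-1}H(\omega)$, where
\begin{equation}\label{eq:H}
H(\omega)=(n+2)\omega_n\,\omega\otimes\omega-\omega_nI-e_n\otimes\omega-\omega\otimes e_n.
\end{equation}

\begin{lemma}\label{le:exist}
Let $F$ be uniformly elliptic with $F(M)=\tr M+O(|M|^2)$. Then \eqref{eq:main} with $p=0$ has a solution of the form $d\Phi+o(|x|^{1-n})$ with $d>0$.
\end{lemma}

\begin{proof}
The function $\phi=x_n^2|x|^{-n-2}$ satisfies $\Delta\phi=2|x|^{-n-2}$ and $0\le\phi\le\Phi$ in $E_1$. Put $\underline w=\varepsilon(\Phi+\phi)$ and $\overline w=\varepsilon(3\Phi-\phi)$, so that $\underline w\le\overline w$. For small $\varepsilon$,
$$F(D^2\underline w)\ge2\varepsilon|x|^{-n-2}-C\varepsilon^2|x|^{-2n-2}\ge0\quad\text{in }E_1,$$
and similarly $F(D^2\overline w)\le0$. The solutions in $E_1\cap B_R$ with boundary data $\underline w$ lie between these barriers. By (F2), a subsequence converges as $R\to\infty$ to a solution $w$ with $\varepsilon\Phi\le w\le3\varepsilon\Phi$. Now apply Theorem \ref{thm:main}(ii).
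\end{proof}

\begin{lemma}\label{le:res}
Assume \eqref{eq:w} with $\theta=1$, and let $F$ be concave or smooth near $0$. Suppose that $N(M)=-q(M)+o(|M|^2)$, where $q$ is continuous and positively homogeneous of degree two. Write $w=d\Phi+o(|x|^{1-n})$. Then
\begin{equation}\label{eq:lap}
\Delta w=n^2r^{-2n-2}\big(q(dH(\omega))+o(1)\big).
\end{equation}
If $\int_{\Sigma_1}q(dH)Y\ne0$ for some $Y\in\mathcal Y_{n+2}$, then \eqref{eq:lower} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{le:reg}, $R^{n-1}w(Rx)\to d\Phi$ in $C^2$ on a closed half annulus. This gives \eqref{eq:lap}.

Let $\eta(r)=r^{2n}\int_{\Sigma_1}w(r\omega)Y(\omega)\,d\omega$. Both $w$ and $Y$ vanish on the equator, and $-\Delta_{\mathbb S^{n-1}}Y=2n(n+2)Y$. Green's formula therefore gives
$$r^{n+1}\big(r^{-3n-1}\eta'\big)'=\int_{\Sigma_1}\Delta w(r\omega)Y(\omega)\,d\omega=(c+o(1))r^{-2n-2},\qquad c\ne0.$$
As $\eta'=O(r^n)$, we may integrate from infinity to obtain $r\eta'\to-c/(3n+2)$. Hence $\eta/\log r\to-c/(3n+2)$. The spaces $\mathcal Y_m$ with $m\le n+1$ are orthogonal to $Y$ on $\Sigma_1$, so $\eta(r)=r^{2n}\int_{\Sigma_1}\mathcal R(r\omega)Y(\omega)\,d\omega$. This proves \eqref{eq:lower}.
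\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textit{Step 1. Proof of \textup{(a)}.}
Let $\xi_1,\xi_2,\xi_3$ be the unit vectors in the plane with arguments $0,\frac\pi3,\frac{2\pi}3$, so that $\xi_3=\xi_2-\xi_1$. Set $\eta=\varepsilon/2$ and $\delta=2\eta^2/(1+\eta)^2$. Define
$$F_0(M)=\operatorname{median}(m_1,m_2,m_3)+\delta(m_1+m_2+m_3),\qquad m_i=\xi_i^{\mathrm T}M\xi_i.$$
The median is monotone and Lipschitz, and $\sum m_i=\frac32\tr M$, so $F_0$ is uniformly elliptic. It is also odd, positively homogeneous, and invariant under the group $\mathcal G$ of order six generated by the reflections in the lines $\R\xi_i$.

By (F4) there is a positive solution $U$, homogeneous of degree $\nu>0$, in the sector $\mathcal V=\{s\xi_1+t\xi_2:s,t>0\}$, with $U=0$ on $\partial\mathcal V$. Consider $\phi=(st)^{1+\eta}$. For $M=D^2\phi$ we have $m_1=\phi_{ss}>0$, $m_2=\phi_{tt}>0$ and $m_3=m_1+m_2-2\phi_{st}$. Hence
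\begin{align*}
F_0(D^2\phi)&\ge\min(m_1,m_2)+2\delta\max(m_1,m_2)-2\delta\phi_{st}\\
&\ge2\sqrt{2\delta m_1m_2}-2\delta\phi_{st}
=2(1+\eta)(st)^\eta\big(\eta\sqrt{2\delta}-\delta(1+\eta)\big)=0.
\end{align*}
By (F2), $U\ge c\phi$ on $\mathcal V\cap\partial B_1$ for some $c>0$. By comparison the same holds in $\mathcal V\cap B_1$, which forces $\nu\le2+\varepsilon$.

Extend $U$ to the plane by $U(gx)=(\det g)U(x)$ for $g\in\mathcal G$. Let $\hat U$ solve $F_0(D^2\hat U)=0$ in $B_1$ with boundary data $U$. By uniqueness, $\hat U$ has the same symmetry as $U$, so it vanishes on the three lines. By uniqueness in $\mathcal V\cap B_1$, $\hat U=U$. Thus $U$ is a solution in the whole plane.

Now put $u(x)=U(x_1,x_n)$ and $F(M)=F_0(M')+\sum_{1<i<n}M_{ii}$, where $M'$ is the block of $M$ with indices $1,n$. Then $u$ solves \eqref{eq:main}, is unbounded, and vanishes on three distinct hyperplanes through the origin. A polynomial $P$ with $u-P\to0$ vanishes on these hyperplanes. If its degree is at most two, then $P=0$, a contradiction.

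\smallskip
In the remaining steps $u=w$ is the solution from Lemma \ref{le:exist}. Each operator used is concave and $C^{1,1}$, and satisfies $\frac12I\le DF\le\frac32I$.

\textit{Step 2. Proof of \textup{(b)} for odd $n$.}
Take $F(M)=\tr M-\frac12\big(\sqrt{1+|M|^2}-1\big)$, so that $q(M)=|M|^2/4$. Write $t=\omega_n$. By \eqref{eq:H},
$$|H|^2=2+(n-2)(n+1)t^2=\frac{(n+2)(n-1)}n+(n-2)(n+1)\Big(t^2-\frac1n\Big).$$
Let $Y=Y(t)$ be a zonal harmonic of degree $n+2$. It is odd, so it belongs to $\mathcal Y_{n+2}$. It solves a second order linear equation which is regular at $t=0$, so $Y'(0)\ne0$, and we normalize $Y'(0)=1$.

If $Z=Z(t)$ satisfies $-\Delta_{\mathbb S^{n-1}}Z=\mu Z$, Green's formula gives
$$\big(2n(n+2)-\mu\big)\int_{\Sigma_1}ZY=|\mathbb S^{n-2}|\,Z(0).$$
Using this for $Z=1$, $\mu=0$ and for $Z=t^2-\frac1n$, $\mu=2n$, we obtain
\begin{equation}\label{eq:odd}
\int_{\Sigma_1}|H|^2Y=|\mathbb S^{n-2}|\Big(\frac{n-1}{2n^2}-\frac{n-2}{2n^2}\Big)\ne0.
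\end{equation}
So Lemma \ref{le:res} applies.

\textit{Step 3. Proof of \textup{(b)} for even $n$.}
Take $F(M)=\tr M-\chi(M_{1n})$, where $\chi(0)=0$ and $\chi'(s)=\min(2s^+,1)$. Then $q(M)=(M_{1n}^+)^2$. Also $H_{1n}=\omega_1X$ with $X=(n+2)t^2-1$ and $t=\omega_n$.

If $n=2$ and $\omega=(\cos\varphi,\sin\varphi)$, then $H_{12}=-\cos3\varphi$. For $Y=\sin4\varphi$,
$$\int_{\Sigma_1}q(H)Y=\Big(\int_{\pi/6}^{\pi/2}+\int_{5\pi/6}^{\pi}\Big)\cos^23\varphi\,\sin4\varphi\,d\varphi=-\frac{19}{40}.$$

If $n\ge4$, let $k=n+1$ and $Y=x_n\operatorname{Re}(x_1+ix_2)^k\in\mathcal Y_{n+2}$. Since $Y$ is odd in $x_1$, only the part $\frac12H_{1n}|H_{1n}|$ of $q(H)$ contributes. Writing $\omega=(\sqrt{1-t^2}\,\xi,t)$, we get
$$\int_{\Sigma_1}q(H)Y=\frac12\int_{\mathbb S^{n-2}}\xi_1|\xi_1|\operatorname{Re}(\xi_1+i\xi_2)^k\,d\xi\cdot\int_0^1X|X|(1-t^2)^n\,t\,dt.$$
The first integral is a positive multiple of
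$$\int_0^{2\pi}\cos\varphi\,|\cos\varphi|\cos k\varphi\,d\varphi=-\frac{8\sin(k\pi/2)}{k(k^2-4)}\ne0.$$
In the second, substitute $s=t^2$ and use $X|X|=2(X^+)^2-X^2$. The result is
$$\frac1{2(n+3)}\Big[4\Big(1-\frac1{n+2}\Big)^{n+2}-1\Big],$$
which is positive because $(1-1/m)^m>\frac14$ for $m>2$. In both cases Lemma \ref{le:res} gives \eqref{eq:lower}.

\textit{Step 4. Proof of \textup{(c)}.}
Take $F(M)=\tr M-\frac12\big(\sqrt{1+M_{11}^2}-1\big)$. By \eqref{eq:H} and \eqref{eq:lap},
$$\Delta w^*(y)=\tfrac14n^2d^2\,|y|^{n-6}\,\Pi(y)+o(|y|^n),\qquad\Pi(y)=y_n^2\big((n+2)y_1^2-|y|^2\big)^2.$$
If $w^*$ were $C^{n+2}$ up to the origin, Taylor's formula would make $|y|^{n-6}\Pi$ a polynomial on $\R^n_+$. For odd $n$ this is impossible, since $|y|$ is not a rational function. For $n\in\{2,4\}$ it would force $|y|^2$ to divide $\Pi$. But at the complex point $e_1+ie_n$ the polynomial $\sum y_i^2$ vanishes, whereas $\Pi=-(n+2)^2$.
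\end{proof}

\section{Applications}

Theorem \ref{thm:main} also applies to equations that are not uniformly elliptic, once the Hessian is bounded. For special Lagrangian equations, \cite{LL} considers solutions of quadratic growth with critical or supercritical phase. Under a Hessian bound, every phase is allowed.

\begin{thm}\label{thm:app}
Let $u\in C^2(E_1)\cap C(E_1\cup T_1)$ have bounded Hessian, and let $u=p$ on $T_1$. Suppose that in $E_1$ one of the following holds:
\begin{enumerate}
\item $\sum_{i=1}^n\arctan\lambda_i(D^2u)=\Theta$, for any constant $\Theta$;
\item $u$ is $k$-convex and $\sigma_k(\lambda(D^2u))=1$, where $2\le k\le n$.
\end{enumerate}
Then all conclusions of Theorem \ref{thm:main} hold with $\theta=1$, including the analyticity of $w^*$ for even $n\ge6$. In case \textup{(1)}, $Q=I+A^2$.
\end{thm}

\begin{proof}
The Hessian bound implies \eqref{eq:growth}. Let $\mathcal K$ be the closed convex hull of $D^2u(E_1)$. In each case we find a uniformly elliptic $F$, analytic near $\mathcal K$, with $F(D^2u)=0$.

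In case (1), choose a smooth $f$ with $0<c\le f'\le1$ which equals $\arctan$ on an open interval containing all eigenvalues of matrices in $\mathcal K$. Put $F(M)=\tr f(M)-\Theta$.

In case (2), $\mathcal K$ is a compact subset of the open convex G\aa rding cone, on which $F_1=\sigma_k^{1/k}-1$ is concave and $DF_1>0$. Choose a compact neighborhood $\mathcal K'$ of $\mathcal K$ in this cone and put
$$F(M)=\min_{M'\in\mathcal K'}\big\{F_1(M')+\tr\big(DF_1(M')(M-M')\big)\big\}.$$
This operator is uniformly elliptic and equals $F_1$ on $\mathcal K'$.

By Theorem \ref{thm:main}(i), $R^{-2}u(Rx)\to\frac12x^{\mathrm T}Ax$ locally uniformly in $\R^n_+$. The Hessians converge as distributions, so $A\in\mathcal K$. Hence (ii)--(iv) apply.
\end{proof}

For the Monge--Amp\`ere equation in odd dimensions, the logarithm occurs whenever the first decaying term is present. We have not seen the paper of Liang mentioned in the introduction, and we claim no priority for statements specific to this equation.

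\begin{cor}
In Theorem \ref{thm:app}\textup{(2)}, let $k=n$ be odd. If $h_1\ne0$ in \eqref{eq:exp}, then \eqref{eq:lower} holds.
\end{cor}

\begin{proof}
Here $\det A=1$ and $Q$ is a positive multiple of $A$. Rescaling the $h_m$, we may take $Q=A$. Then $\log\det(I+D^2w)=0$ and $D^2w\to0$. Extend this operator from a neighborhood of $0$ as $\tr f(I+M)$, where $f=\log$ near $1$ and $f'$ lies between two positive constants. Since
$$\log\det(I+M)=\tr M-\tfrac12|M|^2+O(|M|^3),$$
the assertion follows from Lemma \ref{le:res} and \eqref{eq:odd}.
\end{proof}

\end{document}
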